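\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Computable reduced group \cstar-algebras]{Computable presentations of reduced group \cstar-algebras of relatively hyperbolic groups, linear groups, and $\Out(\F_n)$}
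\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending Goldbring's theorem on hyperbolic groups, we show that the standard presentation of the reduced \cstar-algebra of a finitely generated relatively hyperbolic group is computable if and only if the same is true for its peripheral subgroups. We also prove computability for all finitely generated linear groups, which answers Goldbring's question about $\SL_3(\Z)$, for one-relator groups, and for $\Out(\F_n)$. The main ingredient is an effective form of exactness. Among finitely generated groups with solvable word problem, it characterizes those that act computably and amenably on a computably compact space.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{FNT}, Fritz, Netzer, and Thom asked when the operator norm of an element of a group ring can be computed. For the reduced norm, they observed that a solution to the word problem is necessary and that it supplies lower bounds converging to the norm. The difficulty is to know when to stop. They overcame it for finitely presented amenable groups, and Fox \cite{fox} removed the assumption of finite presentability.

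Goldbring \cite{G1} proved that $C^*_r(G)$ is computable when $G$ is hyperbolic. He did so by making the boundary action computable and applying a criterion of Eagle, Goldbring, McNicholl, and Miller \cite{EGMM}: a computable amenable action on a computably compact space suffices. He then extended the result to all groups with solvable word problem and the rapid decay property RD \cite{G2}; see \cite{BO} for related work on spectral radii. In \cite{G2} he also constructed a finitely presented group with solvable word problem and noncomputable reduced norm, and he asked about $\SL_3(\Z)$, which does not have RD.

Our first result is a relative version of the theorem on hyperbolic groups.

\begin{theorem}\label{thm:relhyp}
Let $G$ be a finitely generated group that is hyperbolic relative to $H_1,\dots,H_p$. Then the standard presentation of $C^*_r(G)$ is computable if and only if the standard presentation of each $C^*_r(H_i)$ is computable.
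\end{theorem}

The main theorem of \cite{G1} is the case of trivial $H_i$. The case in which every $H_i$ has RD follows from \cite{G2} and \cite{DS}. Here the $H_i$ need neither have RD nor be exact. Our second result gives new groups with computable norm, each of which may in turn serve as a peripheral subgroup.

\begin{theorem}\label{thm:examples}
The standard presentation of $C^*_r(G)$ is computable whenever $G$ is a finitely generated subgroup of one of the following:
\begin{enumerate}
\item $\operatorname{GL}_n(K)$, for any field $K$;
\item $\Out(\F_n)$ or $\Aut(\F_n)$;
\item a finitely generated one-relator group.
\end{enumerate}
\end{theorem}

Item (1) answers \cite[Question 2.7]{G2}. It needs no discreteness assumption, and it comes with a polynomial rate of convergence for the lower bounds of \cite{FNT} (Corollary \ref{cor:rate}).

To see the idea, recall that exact groups have the operator norm localization property \cite{CTWY,sako}: the norm of a group ring element is nearly attained on some ball. If we can compute how large that ball must be, then we can compute the norm. We call a group \emph{effectively exact} when the radius in property A has a computable bound. For Theorem \ref{thm:relhyp} we localize to neighborhoods of peripheral cosets instead of balls. The same notion answers \cite[Question 2.8]{G1} for finitely generated groups:

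\begin{theorem}\label{thm:dynamics}
A finitely generated group with solvable word problem admits a computable amenable action on a computably compact metric space if and only if it is effectively exact.
\end{theorem}

All the groups in Theorem \ref{thm:examples} are effectively exact, so they admit such actions. Exactness alone is not enough, by Appendix \ref{app}.

Exactness itself was already known for the groups in Theorem \ref{thm:examples}, and for relatively hyperbolic groups with exact peripheral subgroups. We borrow from its proofs, particularly those of Ozawa \cite{Oz1,Oz2}, Dadarlat and Guentner \cite{DG}, Guentner, Higson, and Weinberger \cite{GHW}, and Bestvina, Guirardel, and Horbez \cite{BGH}. What we add is computable control of the scales involved.

\section*{AI Disclosure Statement}

This paper was written by an AI system. It has not been refereed.

\section{A criterion for computability of the reduced norm}

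Throughout, $G$ is a group with a finite symmetric generating set $S$, word metric $d(x,y)=|x^{-1}y|$, and closed balls $B(r)$ about the identity $e$. We call $x$ and $xs$, for $s\in S$, \emph{neighbors}. We use the right regular representation, $(\rho(f)\xi)(x)=\sum_g f(g)\xi(xg)$, and write $\|f\|:=\|\rho(f)\|$ for $f\in\C[G]$. For $U\subseteq G$, let $P_U$ be the projection onto $\ell^2(U)$ and set
\[
\|f\|_U:=\|P_U\rho(f)P_U\|.
\]
This quantity increases with $U$, is at most $\|f\|$, and is unchanged by left translation of $U$.

We say that $C^*_r(G)$ is \emph{computable} if its standard presentation is: some algorithm, given $f\in\Q(i)[G]$ as a linear combination of words and a rational $\epsilon>0$, approximates $\|f\|$ to within $\epsilon$. This property does not depend on $S$, passes to finitely generated subgroups, and implies that the word problem is solvable \cite{FNT}. A subgroup $H\le G$ is \emph{decidable} if the set of words representing its elements is decidable.

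A \emph{partition of unity} on $G$ is a family $\Phi=(\phi_j)_{j\in J}$ of functions $G\to[0,1]$ such that each $\Phi(x):=(\phi_j(x))_j$ is a unit vector of $\ell^2(J)$. Its \emph{pieces} are the supports of the $\phi_j$. Its \emph{variation} is the supremum of $\|\Phi(x)-\Phi(y)\|_2$ over neighbors $x,y$.

\begin{definition}
$G$ is \emph{effectively exact relative to} subgroups $H_1,\dots,H_p$ if there is a computable function $R:\N\to\N$ such that, for every integer $L\ge1$, there is a partition of unity of variation at most $1/L$ each of whose pieces lies in a set of the form $zH_iB(R(L))$. It is \emph{effectively exact} if this holds relative to the trivial subgroup.
\end{definition}

The definition does not depend on $S$, and the partitions themselves need not be computable. If $R$ is allowed to be arbitrary, one obtains exactness and its relative version; compare \cite{DG,JOR}.

\begin{lemma}\label{lem:size}
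$G$ is effectively exact if and only if there is a computable function $M$ such that, for every $L\geq 1$, some partition of unity of variation at most $1/L$ has all pieces of cardinality at most $M(L)$. Consequently, effective exactness passes to finitely generated subgroups.
\end{lemma}

\begin{proof}
One direction follows from $|B(R)|\le(|S|+1)^R$. For the other, split each $\phi_j$ into its restrictions to the connected components of its support in the Cayley graph. This does not change $\langle\Phi(x),\Phi(y)\rangle$ for neighbors $x,y$, and the new pieces have diameter less than $M(L)$. For the last assertion, restrict the partitions to the subgroup.
\end{proof}

The next lemma is the usual localization estimate.

\begin{lemma}\label{lem:local}
If $\Phi$ has variation at most $1/L$ and pieces $U_j$, and $f\in\C[G]$ is supported in $B(r)$, then
\[
\|f\|\le\sup_j\|f\|_{U_j}+\frac{r^2\|f\|_1}{2L^2}.
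\]
\end{lemma}

\begin{proof}
Let $T:=\sum_j\phi_j\rho(f)\phi_j$. Since $\sum_j\|\phi_j\xi\|^2=\|\xi\|^2$, the Cauchy--Schwarz inequality gives $\|T\|\le\sup_j\|f\|_{U_j}$. Moreover $\rho(f)-T=\sum_gf(g)D_g\rho(g)$, where $D_g$ is multiplication by the function
\[
1-\langle\Phi(x),\Phi(xg)\rangle=\tfrac12\|\Phi(x)-\Phi(xg)\|_2^2\le\frac{|g|^2}{2L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:matrix}
Suppose that $G$ has solvable word problem, $H\le G$ is finitely generated and decidable, and $C^*_r(H)$ is computable. Then $\|f\|_{HB(R)}$ is computable uniformly in $f\in\Q(i)[G]$ and $R\in\N$.
\end{lemma}

\begin{proof}
Compute $t_1,\dots,t_k$ with $HB(R)=\bigsqcup_aHt_a$. The compression of $\rho(f)$ to this set is the $k\times k$ matrix $T$ over $\Q(i)[H]$ with entries $T_{ab}(h)=f(t_a^{-1}ht_b)$. We can compute these entries and, by searching, express them in the generators of $H$. Let $\beta_n$ be the largest norm of an entry of $(T^*T)^n$, a real number computable from our data. Then $\beta_n\le\|T\|^{2n}\le k\beta_n$, whence
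\[
0\le\|T\|-\beta_n^{1/2n}\le(k^{1/2n}-1)\|f\|_1.\qedhere
\]
\end{proof}

Here is the criterion. Its second part is an effective form of the gluing argument in \cite{DG}.

\begin{theorem}\label{thm:criterion}
Suppose that $G$ has solvable word problem and is effectively exact relative to finitely generated decidable subgroups $H_1,\dots,H_p$.
\begin{enumerate}
\item If each $C^*_r(H_i)$ is computable, then so is $C^*_r(G)$.
\item If each $H_i$ is effectively exact, then so is $G$.
\end{enumerate}
In particular, $C^*_r(G)$ is computable for every effectively exact group $G$ with solvable word problem.
\end{theorem}

\begin{proof}
(1) For $f$ supported in $B(r)$, Lemma \ref{lem:local} gives
\[
0\le\|f\|-\max_i\|f\|_{H_iB(R(L))}\le\frac{r^2\|f\|_1}{2L^2},
\]
and the maximum is computable by Lemma \ref{lem:matrix}.

(2) Given $L$, put $R:=R(2L)$ and take $\Phi$ of variation at most $1/(2L)$ with pieces $U_j\subseteq z_jH_{i(j)}B(R)$. Choose maps $\pi_j:U_j\to H_{i(j)}$ with $d(x,z_j\pi_j(x))\le R$. Compute $D\ge1$ such that, for each $i$, every element of $H_i\cap B(2R+1)$ has length at most $D$ in the generators of $H_i$. Then compute $M$ such that each $H_i$ has a partition of unity $\Psi^i$ of variation at most $1/(2LD)$ with pieces of cardinality at most $M$. Set
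\[
\Theta(x):=\bigoplus_{j:\,x\in U_j}\phi_j(x)\,\Psi^{i(j)}(\pi_j(x)).
\]
If $x,y\in U_j$ are neighbors, then $d(\pi_j(x),\pi_j(y))\le2R+1$, so the images of $\pi_j(x)$ and $\pi_j(y)$ under $\Psi^{i(j)}$ are within $1/(2L)$ of each other. Hence $\langle\Theta(x),\Theta(y)\rangle\ge(1-\frac1{8L^2})^2$ for all neighbors $x,y$, and $\Theta$ has variation at most $1/L$. Its pieces have cardinality at most $M|B(R)|$, so Lemma \ref{lem:size} applies.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $N$ be a finitely generated normal subgroup of $G$. Suppose that $G$ and $G/N$ have solvable word problem and that $G/N$ is effectively exact. If $C^*_r(N)$ is computable, then so is $C^*_r(G)$. If $N$ is effectively exact, then so is $G$.
\end{corollary}

\begin{proof}
The subgroup $N$ is decidable. Pulling back partitions of unity from $G/N$ shows that $G$ is effectively exact relative to $N$.
\end{proof}

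\section{Motivation: the case of groups acting on trees}

In a tree, the geodesics from nearby points to a base point soon merge. The following lemma, which uses Ozawa's averaging argument from \cite{Oz2}, turns such behavior into partitions of unity.

\begin{lemma}\label{lem:anchor}
Let $H_1,\dots,H_p\le G$. Suppose that there are $C\in\N$ and maps $c_r:G\to\bigsqcup_iG/H_i$, for integers $r\ge1$, such that for all $x,y\in G$:
\begin{enumerate}
\item[(a)] $x$ is within distance $Cr$ of the coset $c_r(x)$;
\item[(b)] $c_r$ takes at most $Cr$ values on $yB(r)$.
\end{enumerate}
Then $G$ is effectively exact relative to $H_1,\dots,H_p$.
\end{lemma}

\begin{proof}
Given $L$, compute $n\ge1$ with $4\log(C(n+1))\le n/L^2$. Put $Z_k(y):=c_{n+1}(yB(k))$, let $u_k(y)$ be the uniform probability measure on $Z_k(y)$, and let $\zeta(y):=\frac1n\sum_{k=1}^nu_k(y)$. If $y,y'$ are neighbors, then both $Z_k(y)$ and $Z_k(y')$ lie between $Z_{k-1}(y)$ and $Z_{k+1}(y)$. Thus
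\[
\|u_k(y)-u_k(y')\|_1\le2\Big(1-\frac{|Z_{k-1}(y)|}{|Z_{k+1}(y)|}\Big)\le2\log\frac{|Z_{k+1}(y)|}{|Z_{k-1}(y)|}.
\]
The sum over $k$ telescopes, and (b) gives $\|\zeta(y)-\zeta(y')\|_1\le1/L^2$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, the partition of unity $\sqrt\zeta$ has variation at most $1/L$. By (a), the piece indexed by a coset lies within distance $C(n+1)+n$ of that coset.
\end{proof}

\begin{proposition}\label{prop:tree}
If $G$ acts on a simplicial tree, then it is effectively exact relative to finitely many vertex stabilizers.
\end{proposition}

\begin{proof}
Fix a vertex $o$. Let $Y$ be the finite subtree spanned by $B(1)o$, let $D$ be its diameter, and let $H_1,\dots,H_p$ be the stabilizers of its vertices $v_1,\dots,v_p$. Then $Y_r:=B(r)Y$ is a subtree of diameter at most $2(r+1)D$. For $x\in G$, let $w(x)$ be the vertex of $xY_r$ closest to $o$. Write $w(x)=xgv_i$ with $|g|\le r$, and set $c_r(x):=xgH_i$. Condition (a) of Lemma \ref{lem:anchor} is clear.

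If $x\in yB(r)$, then $yo\in xY_r$. So $w(x)$ lies on $[o,yo]$, within distance $2(r+1)D$ of $yo$. Since $w(x)$ and $i$ determine $c_r(x)$, there are at most $p(2(r+1)D+1)$ possible values of $c_r(x)$. This gives (b).
\end{proof}

\begin{corollary}\label{cor:amalgam}
Let $G$ be an amalgamated product or HNN extension of finitely generated groups over a finitely generated group whose images are decidable in the vertex groups. If the vertex groups have computable reduced \cstar-algebras, then so does $G$. If they are effectively exact and have solvable word problem, then the same holds for $G$.
\end{corollary}

\begin{proof}
The normal form theorems solve the word problem in $G$ and the membership problem for the vertex groups and their conjugates. Apply Proposition \ref{prop:tree} to the Bass--Serre tree, and then Theorem \ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:onerel}
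Finitely generated one-relator groups are effectively exact.
\end{corollary}

\begin{proof}
We induct on the length of the cyclically reduced relator, using the facts in \cite[Section IV.5]{LySc}. If the relator involves at most one generator, the group is built from finite groups by free products and HNN extensions over the trivial group. Otherwise it embeds in an HNN extension, along Magnus subgroups, of a finitely generated one-relator group with a shorter relator. By Magnus, one-relator groups have solvable word problem and their Magnus subgroups are decidable. Corollary \ref{cor:amalgam} and Lemma \ref{lem:size} finish the proof.
\end{proof}

\section{Relatively hyperbolic groups}

In this section, $G$ is hyperbolic relative to $H_1,\dots,H_p$, where $p\ge1$ and trivial subgroups are allowed. Let $\hat\Gamma$ be the Cayley graph of $G$ with respect to $S\cup H_1\cup\dots\cup H_p$, and let $\hat d\le d$ be its metric. We need the following results from Osin's memoir \cite[Proposition 2.29, Lemma 5.4, Theorems 5.1 and 3.26]{osin}; the second is due to Farb.

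\begin{fact}\label{fact:osin}\leavevmode
\begin{enumerate}
\item Each $H_i$ is finitely generated and undistorted in $G$.
\item If each $H_i$ has solvable word problem, then so does $G$.
\item For a suitable choice of $S$, there is $\nu\in\N$ such that every vertex on a side of a geodesic triangle in $\hat\Gamma$ is within $d$-distance $\nu$ of a vertex on one of the other two sides.
\end{enumerate}
\end{fact}

Fix $S$ and $\nu$ as in (3). Note that (3) concerns the proper metric $d$.

\begin{lemma}\label{lem:short}
Every vertex on a $\hat\Gamma$-geodesic from $x$ to $y$ is within $d$-distance $(\nu+1)d(x,y)$ of $x$.
\end{lemma}

\begin{proof}
We induct on $n=d(x,y)$, the case $n=0$ being trivial. Choose a neighbor $x'$ of $x$ with $d(x',y)=n-1$, and complete the given geodesic to a geodesic triangle using the edge from $x$ to $x'$. By induction, all vertices on the two new sides are within $d$-distance $1+(\nu+1)(n-1)$ of $x$. Now use Fact \ref{fact:osin}(3).
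\end{proof}

\begin{proposition}\label{prop:relhyp}
$G$ is effectively exact relative to $H_1,\dots,H_p$.
\end{proposition}

\begin{proof}
For each $x\in G$, fix a $\hat\Gamma$-geodesic $\gamma_x$ from $x$ to $e$. Given $r\ge1$, put $R:=(\nu+1)r+\nu$. If all vertices of $\gamma_x$ lie in $xB(R)$, set $c_r(x):=H_1$. Otherwise, let $w$ be the first vertex of $\gamma_x$ outside $xB(R)$, and let $w^-$ be its predecessor. If $w^-\in wH_i$ for some $i$, choose such an $i$ and set $c_r(x):=wH_i$. If not, then $w^-$ and $w$ are neighbors, and we set $c_r(x):=wH_1$. In every case $x$ is within $d$-distance $R+1$ of $c_r(x)$. This gives condition (a) of Lemma \ref{lem:anchor}.

For (b), fix $y$ and consider $x\in yB(r)$ for which $w$ is defined. Form a triangle from $\gamma_x$, $\gamma_y$, and a geodesic from $x$ to $y$. By Lemma \ref{lem:short} and the choice of $R$, no vertex on the third side is within $d$-distance $\nu$ of $w$. Hence $d(w,u)\le\nu$ for some vertex $u$ of $\gamma_y$. Moreover,
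\[
\hat d(y,u)\le d(y,x)+d(x,w^-)+1+d(w,u)\le r+R+1+\nu,
\]
so $u$ is one of the first $r+R+\nu+2$ vertices of $\gamma_y$. Therefore $c_r$ takes at most $1+p|B(\nu)|(r+R+\nu+2)$ values on $yB(r)$, a bound linear in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relhyp}]
Computability passes from $G$ to the finitely generated subgroups $H_i$. Conversely, suppose that each $C^*_r(H_i)$ is computable. Then each $H_i$ has solvable word problem, and hence so does $G$. Since $H_i$ is undistorted, we can decide whether $g\in H_i$ by comparing $g$ with all words in the generators of $H_i$ of length at most a fixed multiple of $|g|$. Proposition \ref{prop:relhyp} and Theorem \ref{thm:criterion}(1) now apply.
\end{proof}

In the same way, Theorem \ref{thm:criterion}(2) shows that $G$ is effectively exact if the $H_i$ are effectively exact and have solvable word problem.

\section{Linear groups}

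Following \cite{GHW}, we separate the elements of a linear group using absolute values. A fixed finite set of them need not suffice. As in \cite{GTY}, we use the nonarchimedean ones first, and only then decide how many archimedean ones are needed.

\begin{fact}[{Lang and Schlichenmaier \cite[Section 3]{LS}}]\label{fact:nagata}
Let $X$ be a Euclidean building, not necessarily locally finite, or a homogeneous Hadamard manifold. There are constants $c,n$ such that, for every $L>0$, $X$ has a cover by sets of diameter at most $cL$ with the property that each set of diameter at most $L$ meets at most $n$ of them.
\end{fact}

Let $K$ be either $\C$ or a field with a discrete nonarchimedean absolute value, and let $D\ge2$. For $g\in\SL_D(K)$, put $\ell(g):=\log\|g\|\ge0$, where the operator norm is taken for the Euclidean norm in the first case and the maximum norm in the second. The entries of $g$ have absolute value at most $e^{\ell(g)}$.

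\begin{lemma}\label{lem:place}
There is a constant $C_0$ such that, for every real $L\ge1$, there is a partition of unity $\Phi$ on $\SL_D(K)$ satisfying $\|\Phi(g)-\Phi(h)\|_2\le C_0\ell(g^{-1}h)/L$ for all $g,h$, and $\ell(g^{-1}h)\le C_0L$ whenever $g,h$ lie in a common piece.
\end{lemma}

\begin{proof}
Let $X$ be the symmetric space of $\SL_D(\C)$, or the Bruhat--Tits building of $\SL_D$ over the completion of $K$, with its standard base point $o$. By the Cartan decomposition, $d_X(o,go)$ is proportional to the Euclidean length of the vector of logarithms of the singular values of $g$. (In the nonarchimedean case, these are the absolute values of the elementary divisors.) The coordinates of this vector sum to $0$ and the largest is $\ell(g)$. So $d_X(o,go)$ and $\ell(g)$ are bounded by constant multiples of each other.

Take a cover $(V_j)$ as in Fact \ref{fact:nagata}, and put $\sigma_j(x):=\max(0,L/2-d_X(x,V_j))$. At most $n$ of these functions are nonzero at any point. Hence $\sigma=(\sigma_j)_j$ is $\sqrt{2n}$-Lipschitz as a map into $\ell^2$, and $\|\sigma(x)\|_2\ge L/2$. It follows that $\sigma/\|\sigma\|_2$ is $(4\sqrt{2n}/L)$-Lipschitz, and its coordinates have supports of diameter at most $(c+1)L$. Compose it with $g\mapsto go$.
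\end{proof}

We will combine finitely many partitions of unity $\Phi_v$ by forming $\bigotimes_v\Phi_v$. Its pieces are the intersections of pieces of the $\Phi_v$. The square of its variation is at most the sum of the squares of their variations, because $1-\prod a_v\le\sum(1-a_v)$ for $a_v\in[0,1]$.

\begin{theorem}\label{thm:linear}
Let $G$ be a finitely generated group of matrices whose entries generate a field of transcendence degree $m$ over the prime field. Put $\kappa:=m$ in positive characteristic and $\kappa:=1+3m/2$ in characteristic $0$. There is $C$ such that, for every real $L\ge1$, $G$ has a partition of unity of variation at most $1/L$ whose pieces have cardinality at most $\exp(CL^\kappa)$. In particular, $G$ is effectively exact.
\end{theorem}

\begin{proof}
The field of entries is a finite extension of $k(t)=k(t_1,\dots,t_m)$, where $k$ is the prime field. Restricting scalars and then applying $g\mapsto\operatorname{diag}(g,\det g^{-1})$, we may assume that $G\le\SL_D(k(t))$. Let $P$ be $\Z[t]$ in characteristic $0$ and $k[t]$ otherwise. If $q\in P$ is a common denominator for the entries of the generators, then $G\le\SL_D(P[1/q])$. The constants $C_1,C_2,\dots$ below do not depend on $L$.

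\medskip\noindent\textbf{Step 1: nonarchimedean absolute values.}
Consider the finitely many absolute values $e^{-v_\pi(a)}$ on $k(t)$, where $\pi$ ranges over the prime factors of $q$ in the factorial ring $P$. If $m\ge1$, include also $e^{\deg a}$, where $\deg$ is total degree. Apply Lemma \ref{lem:place} to each of them at scale $C_1L$, restrict to $G$, and take the tensor product $\Phi'$. For large $C_1$, the variation of $\Phi'$ is at most $1/(2L)$.

Let $x,y$ lie in a common piece of $\Phi'$, and let $a$ be an entry of $x^{-1}y$. Each chosen absolute value of $a$ is at most $e^n$, where $n:=\lceil C_2L\rceil$. Therefore
\[
b:=q^na\in P\qquad\text{and}\qquad\deg b<E:=n(1+\deg q)+1 .
\]
In positive characteristic, this leaves at most $|k|^{D^2E^m}$ possibilities for $x^{-1}y$, and we are done.

\medskip\noindent\textbf{Step 2: archimedean absolute values.}
Suppose that the characteristic is $0$. Having translated the variables by integers at the outset, we may assume $q(0)\ne0$. Fix $\delta\in(0,1]$ such that $q$ has no zero on $\Delta:=\{z\in\C^m:\max_i|z_i|\le\delta\}$. Evaluation at $z\in\Delta$ is a homomorphism $G\to\SL_D(\C)$, and $\ell(s(z))$ is bounded uniformly in $s\in S$ and $z\in\Delta$.

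Consider the $E^m$ points $\delta\zeta$, where the coordinates of $\zeta$ are $E$th roots of unity. At each of them, pull back to $G$ the partition of unity given by Lemma \ref{lem:place} at scale $L':=C_3LE^{m/2}$. For large $C_3$, the tensor product $\Phi''$ of these partitions has variation at most $1/(2L)$. Thus $\Phi'\otimes\Phi''$ has variation at most $1/L$.

Let $x,y$ lie in a common piece of $\Phi'\otimes\Phi''$, and let $b=\sum_\alpha b_\alpha t^\alpha$ be as in Step 1. Then
\[
|b(\delta\zeta)|\le\big(\max_\Delta|q|\big)^ne^{C_0L'}\le e^{C_4L'}
\]
for every $\zeta$. Since $\deg b<E$, Fourier inversion gives $b_\alpha\delta^{|\alpha|}=E^{-m}\sum_\zeta b(\delta\zeta)\zeta^{-\alpha}$ for $|\alpha|<E$. Hence $|b_\alpha|\le\delta^{-E}e^{C_4L'}\le e^{C_5L'}$. The $b_\alpha$ are integers, so the number of possibilities for $x^{-1}y$ is at most
\[
(2e^{C_5L'}+1)^{D^2E^m}\le\exp(C_6L^{1+3m/2}).
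\]

In either characteristic, effective exactness follows from Lemma \ref{lem:size}.
\end{proof}

Arithmetic in $k(t)$ solves the word problem in $G$, so $C^*_r(G)$ is computable by Theorem \ref{thm:criterion}. In fact the simplest algorithm works. Write $\tau(h):=h(e)$.

\begin{corollary}\label{cor:rate}
With $G$ and $\kappa$ as above, there is $C'$ such that, whenever $h=f^*f\in\C[G]$ is supported in $B(r)$ and $r,n\ge1$,
\[
0\le\|h\|-\tau(h^n)^{1/n}\le C'r^2\|h\|_1\,n^{-2/(\kappa+2)}.
\]
\end{corollary}

\begin{proof}
If $U$ is finite and $\xi\in\ell^2(U)$ is a unit vector, then Jensen's inequality gives
\[
\langle\rho(h)\xi,\xi\rangle^n\le\langle\rho(h^n)\xi,\xi\rangle\le\Tr(P_U\rho(h^n)P_U)=|U|\tau(h^n).
\]
Take $L:=n^{1/(\kappa+2)}$, so that $L^\kappa/n=L^{-2}$. Lemma \ref{lem:local} and Theorem \ref{thm:linear} yield
\[
\|h\|\le e^{C/L^2}\tau(h^n)^{1/n}+\frac{r^2\|h\|_1}{2L^2}.
\]
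Finally, $e^{C/L^2}\le1+e^C/L^2$ and $\tau(h^n)^{1/n}\le\|h\|\le\|h\|_1$.
\end{proof}

\begin{remark}
In positive characteristic the exponent is optimal for every $m\ge1$. Indeed, $(\Z/p\Z)\wr\Z^m$ is amenable, is linear over a field of characteristic $p$ and transcendence degree $m$, and has return probabilities $\exp(-\Theta(n^{m/(m+2)}))$ at even times $n$ \cite{PSC}. We make no such claim in characteristic $0$.
\end{remark}

\section{Some computable dynamics}

A nonempty compact subset $X$ of a computable metric space is \emph{effectively compact} if its finite covers by basic open balls form a c.e.\ set. Computably compact metric spaces are examples. So are nonempty effectively closed subsets of the Hilbert cube and their images under computable maps. For a computable function $u:X\to\R$ and rational $\eta$, the condition $\max u<\eta$ is semi-decidable, uniformly in $u$ and $\eta$.

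An action on $X$ is \emph{computable} if each generator acts by a computable map, that is, one that transforms names of points into names of points. This is the property established for the boundary action in \cite{G1}. It is \emph{amenable} if there are continuous maps $\mu_n:X\to\Prob(G)$ with $\sup_x\|g\mu_n(x)-\mu_n(gx)\|_1\to0$ for every $g\in G$.

The next proposition extracts computable bounds from purely qualitative information. The convexity argument in its proof comes from Ozawa \cite{Oz1}.

\begin{proposition}\label{prop:soft}
Let $G$ have solvable word problem and act computably on an effectively compact set $X$. Let $H_1,\dots,H_p$ be decidable subgroups, and put $K:=\bigsqcup_iG/H_i$. Suppose that there are Borel maps $\mu_n:X\to\Prob(K)$ with $\|g\mu_n(x)-\mu_n(gx)\|_1\to0$ for every $g\in G$ and $x\in X$. Then $G$ is effectively exact relative to $H_1,\dots,H_p$.
\end{proposition}

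\begin{proof}
For $\mu:X\to\Prob(K)$, set $\Delta\mu(x):=\sum_{s\in S}\|s\mu(x)-\mu(sx)\|_1$, which is convex in $\mu$. Let $\mathcal C$ be the convex set of continuous maps $X\to\Prob(K_0)$, where $K_0$ ranges over the finite subsets of $K$.

We claim that $\inf_{\mu\in\mathcal C}\max\Delta\mu=0$. Suppose that the infimum is $\eta>0$. In $C(X,\R)$, the convex set of functions dominating some $\Delta\mu$ with $\mu\in\mathcal C$ is then disjoint from the open convex set $\{u:\max u<\eta\}$. The Hahn--Banach theorem gives a probability measure $\lambda$ on $X$ with $\int\Delta\mu\,d\lambda\ge\eta$ for all $\mu\in\mathcal C$. By dominated convergence, $\int\Delta\mu_n\,d\lambda<\eta$ for some $n$. But $\mu_n$ can be approximated by members of $\mathcal C$ in $L^1$ of the finite measure $\lambda+\sum_ss_*\lambda$, by truncation and Lusin's theorem. This contradiction proves the claim.

Now consider the maps
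\[
\mu(x)=\frac{\sum_jw_j(x)\nu_j}{\sum_jw_j(x)},\qquad w_j(x):=\max(0,q_j-d_X(x,x_j)),
\]
where the basic balls with centers $x_j$ and radii $q_j$ form a finite cover of $X$, and the $\nu_j\in\Prob(K)$ are rational and finitely supported. These maps can be effectively enumerated. By uniform continuity, they are uniformly dense in $\mathcal C$. Since equality in $K$ is decidable, the corresponding functions $\Delta\mu$ are uniformly computable. Given $L$, we can therefore search for such a $\mu$ with $\max\Delta\mu<1/L^2$. We then compute $R$ such that each coset in the support of some $\nu_j$ meets $B(R)$.

Fix any $x_0\in X$ and put $\zeta(g):=g\mu(g^{-1}x_0)$. With $x=g^{-1}x_0$, we have
\[
\|\zeta(g)-\zeta(gs)\|_1=\|s^{-1}\mu(x)-\mu(s^{-1}x)\|_1<1/L^2 .
\]
So $\sqrt\zeta$ has variation at most $1/L$. Its piece indexed by $zH_i$ lies in $zH_iB(R)$.
\end{proof}

Together with Theorem \ref{thm:criterion}, this recovers the criterion of \cite{EGMM} for finitely generated groups, as stated in \cite[Fact 2.5]{G1}.

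\begin{proof}[Proof of Theorem \ref{thm:dynamics}]
Necessity is Proposition \ref{prop:soft} for the trivial subgroup. For sufficiency, given $k\ge1$, compute $R_k$ such that some partition of unity $(\phi_j)$ of variation at most $1/(4k)$ has its $j$th piece in a ball $z_jB(R_k)$. Let $X_k$ be the compact set of all maps $\omega:G\to\Prob(B(R_k))$ with
\begin{equation}\label{eq:witness}
\|\omega(g)-s\omega(gs)\|_1\le1/k\qquad(g\in G,\ s\in S).
\end{equation}
The map $\omega^0(g):=\sum_j\phi_j(g)^2\delta_{g^{-1}z_j}$ satisfies \eqref{eq:witness} with $1/(2k)$ in place of $1/k$, by the Cauchy--Schwarz inequality.

View $X:=\prod_kX_k$ as a subset of a Hilbert cube. The formula $(h\omega)(g):=\omega(h^{-1}g)$ defines an action of $G$ on $X$ by computable permutations of the coordinates. It is amenable, as witnessed by the maps $(\omega_l)_l\mapsto\omega_k(e)$. It remains to present $X$ as a computably compact metric space.

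Given $k$, $n$, and a rational $\theta\in(0,1)$, put $T:=\lceil4k/\theta\rceil$. Let $Z$ be the rational polytope of maps $\omega:B(n+T)\to\Prob(B(R_k))$ that satisfy \eqref{eq:witness} whenever $g,gs\in B(n+T)$. Every element of $X_k$ restricts to an element of $Z$. Conversely, given $\omega\in Z$, set
\[
\psi(g):=(1-\theta)\min\Big(1,\max\Big(0,\frac{n+T-|g|}T\Big)\Big),\qquad\omega':=\psi\omega+(1-\psi)\omega^0 .
\]
If $g$ or $gs$ lies outside $B(n+T)$, then $\psi$ vanishes at both. Otherwise,
\[
\|\omega'(g)-s\omega'(gs)\|_1\le\frac{\psi(g)}k+\frac{1-\psi(g)}{2k}+2|\psi(g)-\psi(gs)|\le\frac{2-\theta}{2k}+\frac2T\le\frac1k .
\]
Thus $\omega'\in X_k$, and $\|\omega'(g)-\omega(g)\|_1\le2\theta$ for $g\in B(n)$.

It follows that we can compute finite sets $A_l$ of rational points of the cube at Hausdorff distance less than $2^{-l}$ from $X$. Starting from any $a_l\in A_l$, compute points $a_{j+1}\in A_{j+1}$ within $2^{-j+1}$ of $a_j$, for $j\ge l$. Their limit is a computable point of $X$ within $2^{-l+2}$ of $a_l$. These limits are the special points of a computably compact presentation of $X$, and the action is computable for it.
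\end{proof}

\section{Outer automorphism groups of free groups}

We now make the induction of \cite{BGH} effective. Proposition \ref{prop:soft} lets us use its geometric core without change, once we know that the relevant spaces of trees are effectively compact.

Fix a decomposition $F=A_1*\dots*A_k*\F_q$ of a finitely generated free group, with all $A_i$ nontrivial, and write $\cF=\{A_1,\dots,A_k\}$. Let $\Gamma(F,\cF)\le\Out(F)$ consist of the classes of automorphisms that restrict to a conjugation on each $A_i$. This group is finitely generated \cite{GL}. The pair $(F,\cF)$ is \emph{sporadic} if $k+q\le1$ or $(k,q)\in\{(2,0),(1,1)\}$.

We consider isometric actions of $F$ on $\R$-trees in which each $A_i$ fixes a point. Elements conjugate into some $A_i$ are \emph{peripheral}. A tree is \emph{very small} if its tripod stabilizers are trivial and its nontrivial arc stabilizers are maximal cyclic and nonperipheral. A \emph{Grushko tree} is a minimal simplicial tree with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $A_i$. A \emph{proper free factor} is a vertex stabilizer in a simplicial tree with trivial edge stabilizers, other than $F$, the trivial group, and the conjugates of the $A_i$. Let $\mathcal K$ be the set of conjugacy classes of proper free factors.

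Let $X$ be the space of projective classes of nontrivial minimal very small trees. Fix a basis of $F$. We identify each class with its translation length function $g\mapsto\|g\|$, normalized by $\max_{|w|\le2}\|w\|=1$, and use the topology of pointwise convergence. The normalization is possible by Serre's lemma: a finitely generated group fixes a point if its generators and their pairwise products do.

\begin{fact}\label{fact:bgh}
Suppose that $(F,\cF)$ is not sporadic.
\begin{enumerate}
\item The Grushko trees are dense in $X$ \cite{horbez}.
\item There are Borel maps $\mu_n:X\to\Prob(\mathcal K)$ with $\|\gamma\mu_n(T)-\mu_n(\gamma T)\|_1\to0$ for all $\gamma\in\Gamma(F,\cF)$ and $T\in X$ \cite[Theorem 1.8 and Section 5]{BGH}.
\end{enumerate}
\end{fact}

In \cite{BGH}, item (2) appears in two parts. On the nonarational trees there is an equivariant Borel assignment of nonempty finite subsets of $\mathcal K$, and we take uniform measures. On the arational trees there are asymptotically equivariant Borel maps to probability measures on the simplices of Grushko trees. To obtain the form above, replace each simplex by the uniform measure on the classes of proper free factors that are vertex groups of its one-edge collapses. This set is finite, and it is nonempty because $(F,\cF)$ is not sporadic.

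\begin{lemma}\label{lem:outer}
If $(F,\cF)$ is not sporadic, then $X$ is effectively compact and $\Gamma(F,\cF)$ acts computably on it.
\end{lemma}

\begin{proof}
We use basic facts about $\R$-trees from \cite{chiswell}. The functions $\ell(g)=d_T(o,go)$ arising from actions on pointed $\R$-trees are those for which $\ell(g^{-1}h)$ is a $0$-hyperbolic pseudometric on $F$. They form an effectively closed condition on the cube $\prod_{g\in F}[0,2|g|]$. Such an $\ell$ determines the tree $T_\ell$ spanned by $Fo$, with translation lengths $\|g\|=\max(0,\ell(g^2)-\ell(g))$. Call a point \emph{rational} if it lies a rational fraction of the way from some $go$ to some $ho$. These points form a dense invariant set, and the distances between them are uniformly computable functions of $\ell$.

Write $D(g;x_1,\dots,x_j):=\max_id_T(x_i,gx_i)$. Let $\tilde X$ be the set of all such $\ell$ in the cube for which the following hold at all rational points $x,y,z$:
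\begin{enumerate}
\item[(i)] $\max_{|w|\le2}\|w\|=1$, and $\|g\|=0$ for peripheral $g$;
\item[(ii)] $d_T(x,gx)\le d_T(x,g^jx)$ for all $g$ and all $j\ge1$;
\item[(iii)] $d_T(x,y)\le D(g;x,y)$ for peripheral $g\ne e$;
\item[(iv)] $d_T(x,y)\le3\max(D(g;x,y),D(h;x,y))$ whenever $gh\ne hg$;
\item[(v)] for $g\ne e$, the shortest leg of the tripod spanned by $x,y,z$ has length at most $D(g;x,y,z)$.
\end{enumerate}
This is a c.e.\ list of effectively closed conditions. It therefore suffices, for effective compactness, to show that the image of $\tilde X$ under the computable map $\ell\mapsto\|\cdot\|$ is $X$.

Let $\ell\in\tilde X$. By continuity, the conditions hold at all points of $T_\ell$. By (i) and Serre's lemma, the action is nontrivial and each $A_i$ fixes a point. Nontrivial arc stabilizers are abelian by (iv), hence cyclic. They are closed under roots by (ii) and nonperipheral by (iii). Tripod stabilizers are trivial by (v). So the minimal subtree of $T_\ell$ is very small, and the image of $\tilde X$ lies in $X$.

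The image is compact, so by Fact \ref{fact:bgh}(1) it remains to see that it contains every normalized Grushko tree $T$. For $g\ne e$, let $C_g$ be the axis of $g$ or its unique fixed point. Then
\begin{equation}\label{eq:disp}
d_T(x,gx)=\|g\|+2d_T(x,C_g).
\end{equation}
If $a,b$ are basis elements and $C_a\cap C_b=\emptyset$, then $\|ab\|=\|a\|+\|b\|+2d_T(C_a,C_b)$, so $d_T(C_a,C_b)\le1/2$. By the Helly property of subtrees, some point $o$ is within $1/4$ of $C_a$ for every basis element $a$. With this base point, \eqref{eq:disp} gives $\ell(g)\le2|g|$.

Condition (i) is clear. Conditions (ii), (iii), and (v) follow from \eqref{eq:disp}, because, respectively, $C_{g^j}=C_g$; the set $C_g$ is a point for peripheral $g$; and $C_g$ contains no nondegenerate tripod. Suppose that (iv) fails, and let $D$ be the maximum appearing there. By \eqref{eq:disp}, $C_g\cap C_h$ contains a subsegment of $[x,y]$ of length greater than $2D\ge\|g\|+\|h\|$. After inverting $h$ if necessary, $g$ and $h$ translate along it in the same direction. Then $gh$ and $hg$ agree on a nondegenerate arc, so $gh=hg$, a contradiction.

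Finally, an automorphism acts on $X$ by permuting the coordinates and dividing by a positive computable normalizing factor. This is a computable map.
\end{proof}

\begin{theorem}\label{thm:out}
Every group $\Gamma=\Gamma(F,\cF)$ is effectively exact. In particular, $\Out(\F_n)$ is effectively exact.
\end{theorem}

\begin{proof}
All groups in this proof are finitely generated subgroups of outer automorphism groups of free groups, so they have solvable word problem. We induct on $k+2q$.

In the sporadic cases, $\Gamma$ is finite, or is isomorphic to $A_1/Z(A_1)\times A_2/Z(A_2)$, or contains $(A_1\times A_1)/Z(A_1)$ with index $2$; see \cite[Section 1]{BGH}. It is then virtually a product of two free groups, hence linear, and Theorem \ref{thm:linear} applies.

Suppose that $(F,\cF)$ is not sporadic. By the Kurosh subgroup theorem, each $\Gamma$-orbit in $\mathcal K$ contains the class of a standard factor $B=(*_{i\in I}A_i)*\F_a$, where $\F_a$ is generated by part of a fixed basis of $\F_q$ and
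\[
2\le|I|+2a<k+2q.
\]
In particular, there are finitely many orbits. The stabilizer $\Gamma_B$ of the class of $B$ is decidable in $\Gamma$, since Stallings graphs decide conjugacy of finitely generated subgroups of $F$. As $B$ is malnormal, restriction to $B$ gives an exact sequence
\[
1\to\Gamma\big(F,\{B\}\cup\{A_i\}_{i\notin I}\big)\to\Gamma_B\to\Gamma\big(B,\{A_i\}_{i\in I}\big)\to1;
\]
for surjectivity, extend automorphisms by the identity on the remaining factors. Thus $\Gamma_B$ is finitely generated. The two outer terms have complexities $k+2q+1-(|I|+2a)$ and $|I|+2a$, both smaller than $k+2q$. By induction and Corollary \ref{cor:ext}, $\Gamma_B$ is effectively exact.

By Fact \ref{fact:bgh}(2), Lemma \ref{lem:outer}, and Proposition \ref{prop:soft}, $\Gamma$ is effectively exact relative to finitely many of the groups $\Gamma_B$. Theorem \ref{thm:criterion}(2) completes the induction.
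\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Recall that $\Aut(\F_n)$ embeds in $\Out(\F_{n+1})$. By Theorems \ref{thm:linear} and \ref{thm:out}, Corollary \ref{cor:onerel}, and Lemma \ref{lem:size}, all the listed groups are effectively exact. They have solvable word problem, so Theorem \ref{thm:criterion} applies.
\end{proof}

\appendix

\section{An exact group with noncomputable norm}\label{app}

\begin{proposition}
There is a finitely generated exact group $G$ with solvable word problem such that $C^*_r(G)$ is not computable. In particular, $G$ has no computable amenable action on a computably compact space.
\end{proposition}

\begin{proof}
In \cite[Section 3]{G2}, Goldbring constructs a direct sum $H$ of finite groups and free groups, with generators $g_1,g_2,\dots$ for which the word problem is solvable but the reduced norm is not computable. Exactness passes to finite products and increasing unions, so $H$ is exact. Put $g_0:=e$ and apply the Higman--Neumann--Neumann embedding:
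\[
G:=\big\langle H*\F(u,v),\,t\ \big|\ t^{-1}v^{-j}uv^jt=g_ju^{-j}vu^j\quad(j\ge0)\big\rangle .
\]
This group is generated by $t,u,v$, and each $g_j$ is a word in them computable from $j$. It is exact, since free products and HNN extensions preserve exactness \cite{tu}.

The retraction onto $\F(u,v)$ maps the associated subgroups isomorphically onto $\langle v^{-j}uv^j:j\ge0\rangle$ and $\langle u^{-j}vu^j:j\ge0\rangle$. In these, one can decide membership and rewrite elements in the displayed bases. Retracting, rewriting, lifting, and comparing therefore decides membership in the associated subgroups and computes the isomorphism between them. By Britton's lemma, $G$ has solvable word problem.

An algorithm for the norm on $C^*_r(G)$ would give one for $C^*_r(H)$, so there is none. The last assertion follows from Theorems \ref{thm:dynamics} and \ref{thm:criterion}.
\end{proof}

\begin{question}
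Is every finitely presented exact group whose reduced \cstar-algebra is computable effectively exact?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGH} M. Bestvina, V. Guirardel, and C. Horbez, \emph{Boundary amenability of $\Out(F_N)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022). Numbering as in arXiv:1705.07017.

\bibitem{BO} C. Bodart and D. Osin, \emph{Finitely presented groups with transcendental spectral radius}, arXiv:2404.17840.

\bibitem{CTWY} X. Chen, R. Tessera, X. Wang, and G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. 218 (2008).

\bibitem{chiswell} I. Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem{DG} M. Dadarlat and E. Guentner, \emph{Uniform embeddability of relatively hyperbolic groups}, J. Reine Angew. Math. 612 (2007).

\bibitem{DS} C. Dru\c{t}u and M. Sapir, \emph{Relatively hyperbolic groups with rapid decay property}, Int. Math. Res. Not. (2005).

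\bibitem{EGMM} C. J. Eagle, I. Goldbring, T. H. McNicholl, and R. Miller, \emph{Effectively nuclear \cstar-algebras}, arXiv:2611.17446.

\bibitem{fox} A. Fox, \emph{Computable presentations of \cstar-algebras}, J. Symb. Log. 89 (2024).

\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{G1} I. Goldbring, \emph{Computable presentations of reduced group \cstar-algebras of hyperbolic groups}, arXiv:2610.05986.

\bibitem{G2} I. Goldbring, \emph{Computable presentations of reduced group \cstar-algebras of groups with the rapid decay property}, arXiv:2610.05990.

\bibitem{GHW} E. Guentner, N. Higson, and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 101 (2005).

\bibitem{GTY} E. Guentner, R. Tessera, and G. Yu, \emph{A notion of geometric complexity and its application to topological rigidity}, Invent. Math. 189 (2012).

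\bibitem{GL} V. Guirardel and G. Levitt, \emph{McCool groups of toral relatively hyperbolic groups and stabilizers of automorphisms}, Algebr. Geom. Topol. 15 (2015).

\bibitem{horbez} C. Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. 221 (2017).

\bibitem{JOR} R. Ji, C. Ogle, and B. Ramsey, \emph{Relative property A and relative amenability for countable groups}, Adv. Math. 231 (2012).

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005).

\bibitem{LySc} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{osin} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no. 843.

\bibitem{Oz1} N. Ozawa, \emph{Boundary amenability of relatively hyperbolic groups}, Topology Appl. 153 (2006).

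\bibitem{Oz2} N. Ozawa, \emph{Metric spaces with subexponential asymptotic dimension growth}, Internat. J. Algebra Comput. 22 (2012).

\bibitem{PSC} C. Pittet and L. Saloff-Coste, \emph{On random walks on wreath products}, Ann. Probab. 30 (2002).

\bibitem{sako} H. Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. 690 (2014).

\bibitem{tu} J.-L. Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces and groups}, Bull. Soc. Math. France 129 (2001).

\end{thebibliography}

\end{document}
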